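\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An optimal self-adjointness criterion\\ for operators of arbitrary degree in Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
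\maketitle

\begin{abstract}
We prove a criterion of essential self-adjointness in Fock spaces that places no restriction on the degree of the interaction. It suffices that $i[H,N]\le\kappa_n(H+Q_n)$ on states with about $n$ particles, where $\kappa_n=o(n)$ and $\sum_n(\kappa_nQ_n)^{-1}=\infty$. Both conditions are sharp. We also find, for every degree, the optimal lower bound on $H$ that forces essential self-adjointness; above degree four this includes the best constant. The criterion applies to Nelson, Pauli--Fierz and $P(\varphi)_2$ Hamiltonians with self-interactions of any even degree, also in non-commuting fields.
\end{abstract}

\section{Introduction}

Given two separable Hilbert spaces $\HH_1$ and $\HH_2$, form the product
\[
\HH=\HH_1\otimes\Gamma_s(\HH_2)
\]
with the symmetric Fock space over $\HH_2$, and call $N$ the number operator. Our subject is the essential self-adjointness, on vectors with finitely many particles, of operators
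\[
H=H_0+H_I ,
\]
where $H_0$ conserves $N$ and $H_I$ changes it by a bounded amount. The abstract results use only the decomposition of $\HH$ into eigenspaces of $N$, so they hold for fermions too.

The closest earlier work is that of Falconi \cite{Fal}. Developing an idea of Ginibre and Velo \cite{GV}, he proved essential self-adjointness when the non-diagonal part of $H_I$ is at most quadratic in the creation and annihilation operators. He also stated an extension to quartic interactions when $H$ is bounded below, in the line of Masson and McClary \cite{MM} and Arai \cite{Ara}. Related abstract criteria are due to J{\o}rgensen \cite{Jor1,Jor2}. These results measure the size of the off-diagonal blocks of $H$. They stop at degree two in general, and at degree four for semi-bounded operators.

Higher degrees have been treated model by model. For $P(\varphi)_2$ one uses the Schr\"odinger representation and hypercontractivity \cite{Ros,SH}, and spin-boson models with higher powers of the field are studied in \cite{DM}. For a single mode, self-adjointness fails for $k$-photon couplings with $k\ge3$ and a non-zero normal coupling operator \cite{FKBL}, and the deficiency indices of a polynomial can be computed numerically \cite{FSBL}.

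Here we replace the size of the interaction by the rate $i[H,N]$ at which it produces particles. Theorem~\ref{thm:main} states that an interaction of \emph{any} degree gives an essentially self-adjoint operator if
\[
i[H,N]\le\kappa_n(H+Q_n)\ \text{ on }\{n\le N\le 2n\},\qquad \kappa_n=o(n),\qquad \sum_n\frac1{\kappa_nQ_n}=\infty .
\]
It has a variant that needs no lower bound on $H$. Heuristically, the series condition says that a trajectory of fixed energy cannot reach $N=\infty$ in finite time, and $\kappa_n=o(n)$ excludes tunnelling.

Theorem~\ref{thm:degree} treats the case where only the degree $d$ and a lower bound are known. It gives essential self-adjointness under the following hypotheses:
\[
\begin{array}{ll}
d\le2: & \text{none};\\[2pt]
2<d\le4: & H\ge-C(N+1)^{2-d/2};\\[2pt]
d>4: & H\ge c(N+1)^{d/2-2}-C,\quad c\ge\alpha(d-4)^2/16 .
\end{array}
\]
Here $\alpha$ measures the leading size of $[N,[N,H]]$. The two theorems of \cite{Fal} are contained in the first line and in the endpoint $d=4$ of the second. Proposition~\ref{prop:sharp} shows that the two conditions of Theorem~\ref{thm:main}, the exponents above and the constant $(d-4)^2/16$ are all optimal.

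Several ingredients have a history. The contradiction is drawn from the flux of a deficiency vector, as in \cite{GV,Fal}. For constant $\kappa_n$ and $Q_n=n$, our hypothesis is the type of commutator bound used by Faris and Lavine \cite{FL}. Smooth localization in $N$ is a standard tool \cite{LS}. For scalar Schr\"odinger operators and graph Laplacians, the last two lines of the table have counterparts in theorems of Sears type \cite{Mil} and of Agmon type \cite{NN,CTT}; our proof for $d>4$ adapts Agmon's method to unbounded operator blocks. The step that removes the restriction on the degree is Lemma~\ref{lem:comm}, where a one-sided bound on a single commutator is shown to control all localization errors.

\subsection{Paper organization.}
Section~\ref{sec:ass} lists the hypotheses and compares them with those of \cite{Fal}. The two theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:app} begins with the counterexamples and continues with field-theoretic models. Section~\ref{sec:concl} records what is not covered.

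\subsection{Definitions and notations.}
\begin{itemize}
\item Scalar products and forms are antilinear in the first argument, and $q(\phi)=q(\phi,\phi)$. The constant $C$ may change from line to line.
\item $\phi_n$ is the $n$-particle component of $\phi$, and $U_t=e^{itN}$.
\item $\DD$ is the space of vectors in $D(H_0)$ with finitely many non-zero components. $\DD[a,b]$ consists of the $\phi\in\DD$ with $\phi_n=0$ outside $a\le n\le b$. The domain of $H$ is $\DD$, and operator inequalities are meant as forms on $\DD$.
\item A form $q$ has \emph{width} $r$ if $q(\phi_m,\phi'_n)=0$ whenever $|m-n|>r$. The same term is used for operators.
\item $\eta:\mathbb R\to[0,1]$ is a fixed smooth function, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$.
\item We use two standard facts (see \cite[Theorems X.18 and X.26]{RS}). If $B$ is symmetric and $\|B\phi\|\le\theta\|S\phi\|$ on a core of a self-adjoint $S\ge1$, then $\pm B\le\theta S$. A symmetric operator with a positive lower bound is essentially self-adjoint if and only if its adjoint is injective.
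\end{itemize}

\section{Assumptions on $H$}\label{sec:ass}

The first two assumptions fix the class of operators, and are in force throughout Section~\ref{sec:proof}.

\begin{assumption}{A$_0$}\label{A0}
$H_0$ is self-adjoint and commutes with $U_t$ for all $t$.
\end{assumption}

We do not ask $H_0$ to be semi-bounded, or to be a sum of operators on the two factors.

\begin{assumption}{A$_I$}\label{AI}
$H_I$ is symmetric on $\DD$ and has finite width $r\ge1$. There are $\theta<1$, $p\ge0$ and $C$ such that
\begin{equation}\label{eq:KR}
\|H_I\phi\|\le\theta\|H_0\phi\|+C\|(N+1)^p\phi\|,\qquad\phi\in\DD .
\end{equation}
\end{assumption}

We then say that $H_I$ has \emph{degree} $2p$. A polynomial of degree $d$ in creation and annihilation operators with square-integrable kernels satisfies \eqref{eq:KR} with $\theta=0$ and $p=d/2$. The part of $H_I$ that raises $N$ by $k$ is
\[
H^{(k)}=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}\,U_tH_IU_{-t}\,dt ,
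\]
so it also satisfies \eqref{eq:KR}.

The next two assumptions are alternatives. In both, $(\kappa_n)$ and $(Q_n)$ are non-decreasing sequences of numbers $\ge1$.

\begin{assumption}{R}\label{R}
For all large $n$ and all $\phi\in\DD[n,2n]$,
\[
\ip{\phi}{i[H,N]\phi}\le\kappa_n\ip{\phi}{(H+Q_n)\phi}.
\]
\end{assumption}

\begin{assumption}{R$'$}\label{Rp}
For all large $n$ and all $\phi\in\DD[n,2n]$,
\[
\|[H,N]\phi\|\le\kappa_n\bigl(\|H\phi\|+Q_n\|\phi\|\bigr).
\]
\end{assumption}

Assumption~\ref{R} implies $H\ge-Q_n$ on $\DD[n,2n]$, by Lemma~\ref{lem:comm}. Assumption~\ref{Rp} implies no lower bound.

\begin{remark}
The first hypothesis of \cite{Fal} is that $H_0\ge-M$ and that, on the $n$-particle sector,
\[
\|H_I\phi\|\le C(n+1)\|\phi\|+C\sqrt{n+1}\,\|(H_0+M+1)^{1/2}\phi\|,
\]
with $C$ independent of $n$. This gives \eqref{eq:KR} with $p=1$ and arbitrarily small $\theta$. Under the alternative hypothesis of \cite{Fal}, the diagonal part of $H_I$ is infinitesimally $H_0$-bounded on each sector. Moving it into $H_0$ does not change $\DD$, and leaves $p=1$, $\theta=0$. The quartic theorem of \cite{Fal} has $p=2$ and $H$ bounded below. The versions with an invariant decomposition of $\HH_1$ follow by taking direct sums.
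\end{remark}

\section{Direct proof of self-adjointness}\label{sec:proof}

\begin{thm}\label{thm:main}
Assume \ref{A0}, \ref{AI}, and either \ref{R} or \ref{Rp}. If
\begin{equation}\label{eq:cond}
\kappa_n=o(n)\qquad\text{and}\qquad\sum_n\frac1{\kappa_nQ_n}=\infty ,
\end{equation}
then $H$ is essentially self-adjoint on $\DD$.
\end{thm}

We cut a deficiency vector into pieces of length comparable to $\kappa_n$. Lemma~\ref{lem:reg} shows that the energies of the pieces grow at most polynomially. Lemma~\ref{lem:comm} shows that neighbouring pieces are weakly coupled. Together they will bound the flux by $Q_n$ times the local mass.

\begin{lemma}\label{lem:reg}
If $\psi\in D(H^*)$, then $(N+1)^{-p}\psi\in D(H_0)$.
\end{lemma}

\begin{proof}
For $L\ge1$ and $\mu>0$ put $W=(N+L)^p$ and $T=H_0+i\mu W$. The operator $T$ is normal and boundedly invertible, $\DD$ is a core for $T$ and $T^*$, and
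\[
\|T\phi\|^2=\|T^*\phi\|^2=\|H_0\phi\|^2+\mu^2\|W\phi\|^2 .
\]
Fix $\mu$ so large that $\theta_1=(\theta^2+C^2/\mu^2)^{1/2}<1$, with $C$ as in \eqref{eq:KR}. For every $L$ we have
\begin{equation}\label{eq:T}
\|H_I\phi\|\le\theta_1\|T\phi\|,\qquad\|H^{(k)}\phi\|\le\theta_1\|T\phi\| .
\end{equation}
For $L>r$ consider
\[
B_\pm=W^{\pm1}H_IW^{\mp1}=\sum_{|k|\le r}H^{(k)}\Bigl(\frac{N+k+L}{N+L}\Bigr)^{\pm p}.
\]
The last factors tend to $1$ in norm as $L\to\infty$. So for large $L$ we have $\|B_\pm\phi\|\le\theta_2\|T\phi\|$ with $\theta_2<1$. Then $B_\pm$ extend to $D(T)$. By a Neumann series, $T+B_-$ maps $D(T)$ onto $\HH$, and $(T^*+B_+)\DD$ is dense.

Let $v=W^{-1}\psi$ and $g=W^{-1}H^*\psi+i\mu\psi$. For $\phi\in\DD$,
\[
\ip{v}{(T^*+B_+)\phi}=\ip{\psi}{HW^{-1}\phi}-i\mu\ip\psi\phi=\ip g\phi .
\]
The solution $v'\in D(T)$ of $(T+B_-)v'=g$ satisfies the same identity. Hence $v=v'\in D(H_0)$.
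\end{proof}

In particular each $\psi_n$ belongs to $\DD$, and $H^*\psi=\sum_nH\psi_n$ sector by sector. Moreover, if $|\chi|\le1$ and $\chi$ vanishes outside $[0,n]$, then
\begin{equation}\label{eq:apriori}
\|H\chi(N)\psi\|\le C_\psi(n+1)^p .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $q$ be a Hermitian form of width $\rho\ge1$ on $\DD[a,b]$, and put
\[
\dot q(\phi,\phi')=i\bigl(q(\phi,N\phi')-q(N\phi,\phi')\bigr).
\]
Suppose that $\dot q\le\kappa q$ with $\kappa\ge1$. Then $q\ge0$. If $\chi=\eta((N-c)/\ell)$ with $c\in\mathbb R$ and $\ell\ge\kappa$, then
\[
|q(\phi,\chi\phi')-q(\chi\phi,\phi')|\le C_\rho\,\frac\kappa\ell\;q(\phi)^{1/2}q(\phi')^{1/2},
\]
where $C_\rho$ depends only on $\rho$ and $\eta$.
\end{lemma}

\begin{proof}
The function $f(t)=q(U_t\phi)$ is a real trigonometric polynomial of degree at most $\rho$, and $f'(t)=\dot q(U_t\phi)\le\kappa f(t)$. Evaluating at a minimum point gives $f\ge0$. Gronwall's inequality gives $f(t)\le ef(0)$ on $[0,1/\kappa]$.

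Put $t_j=j/(2\rho\kappa)$ and $z_j=e^{it_j}$ for $0\le j\le2\rho$. Since $e^{i\rho t}f(t)$ is a polynomial of degree at most $2\rho$ in $e^{it}$, Lagrange interpolation yields
\[
f(t)=\sum_jf(t_j)\,e^{i\rho(t_j-t)}\prod_{l\ne j}\frac{e^{it}-z_l}{z_j-z_l}.
\]
Here $|z_j-z_l|\ge(4\rho\kappa)^{-1}$ and $|e^{it}-z_l|\le|t|+1/\kappa$. The formula and its derivative at $t=0$ give
\[
f(t)\le C(1+\kappa|t|)^{2\rho}f(0),\qquad|f'(0)|\le C\kappa f(0),
\]
with $C$ depending only on $\rho$. Polarizing the second bound, we obtain
\begin{equation}\label{eq:group}
q(U_t\phi)\le C(1+\kappa|t|)^{2\rho}q(\phi),\qquad|\dot q(\phi,\phi')|\le C\kappa\,q(\phi)^{1/2}q(\phi')^{1/2}.
\end{equation}

Write $\eta'(y)=\int\xi(\tau)e^{i\tau y}d\tau$, where $\xi$ is a Schwartz function. Regarding $\chi$ as a function of a real variable, insert $\chi(n)-\chi(m)=(n-m)\int_0^1\chi'(sn+(1-s)m)\,ds$ in the sum over sectors. This gives
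\[
q(\phi,\chi\phi')-q(\chi\phi,\phi')=-\frac i\ell\int_{\mathbb R}\int_0^1\xi(\tau)e^{-i\tau c/\ell}\,\dot q\bigl(U_{-(1-s)\tau/\ell}\phi,\,U_{s\tau/\ell}\phi'\bigr)\,ds\,d\tau .
\]
The claim follows from \eqref{eq:group}, since $\kappa\le\ell$ and $\int|\xi(\tau)|(1+|\tau|)^{2\rho}d\tau<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H^*\psi=z\psi$, with $z=\pm i$ and $\|\psi\|=1$.

\emph{Step 1: the forms.} Define
\[
\begin{array}{llll}
h(\phi,\phi')=\ip\phi{H\phi'}, & R_n=Q_n, & \zeta=z & \text{under \ref{R}};\\[2pt]
h(\phi,\phi')=\ip{H\phi}{H\phi'}, & R_n=Q_n^2, & \zeta=z^2 & \text{under \ref{Rp}}.
\end{array}
\]
In both cases $h$ has width $\rho=2r$. For $\phi\in\DD$ the finite sum $h(\phi,\psi):=\sum_nh(\phi,\psi_n)$ equals $\zeta\ip\phi\psi$. For large $n$, the form $q_n=h+R_n\ip\cdot\cdot$ satisfies $\dot q_n\le3\kappa_nq_n$ on $\DD[n,2n]$. Under \ref{R} this follows from the hypothesis, which also gives $q_n\ge0$. Under \ref{Rp} it follows from
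\[
\dot q_n(\phi)=-2\Im\ip{H\phi}{[H,N]\phi}\le2\kappa_n\|H\phi\|\bigl(\|H\phi\|+Q_n\|\phi\|\bigr).
\]

\emph{Step 2: the pieces.} Fix $M\ge\max(3\rho,30C_\rho)$, and define integers
\[
n_{j+1}=n_j+\ell_j,\qquad\ell_j=\lceil M\kappa_{n_j}\rceil .
\]
Since $\kappa_n=o(n)$, we have $n_{j+1}/n_j\to1$, and hence $\log n_j=o(j)$. Choose $n_0$ so large that Step 1 applies to all $n\ge n_0$ and that $n_{j+5}\le2n_j$ for all $j$. Put
\[
\chi_j=\eta\Bigl(\frac{N-n_j}{\ell_j}\Bigr),\qquad u_j=(\chi_{j+1}-\chi_{j-1})\psi,\qquad e_j=|h(u_j)| ,
\]
and $\mu_j=\|u_{j-1}\|^2+\|u_j\|^2+\|u_{j+1}\|^2$. Then $u_j\in\DD[n_{j-1},n_{j+2}]$, and $u_j$ agrees with $\psi$ on the sectors $n_j\le n\le n_{j+1}$. Also $\sum_j\mu_j<\infty$, and $e_j\le e^{o(j)}$ by \eqref{eq:apriori}.

\emph{Step 3: an energy estimate.} Let
\[
c_j(\phi,\phi')=h(\phi,\chi_j\phi')-h(\chi_j\phi,\phi')=\sum_{m,n}\bigl(\chi_j(n)-\chi_j(m)\bigr)h(\phi_m,\phi'_n).
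\]
This form is unchanged when $h$ is replaced by $q_n$. Since $\ell_j\ge3\rho$, only indices $m,n\in[n_j,n_{j+1}]$ contribute. Thus $c_j(\phi,\psi)=c_j(\phi,u_j)$. Moving the cutoff from the second argument of $h(u_j,u_j)$ to the first, we get
\[
h(u_j)=\zeta\|u_j\|^2+c_{j+1}(u_j,u_{j+1})-c_{j-1}(u_j,u_{j-1}).
\]
Let $j\ge2$ and $n=n_{j-2}$. The vectors $u_{j-1},u_j,u_{j+1}$ lie in $\DD[n,2n]$, and $\ell_{j-1},\ell_j,\ell_{j+1}\ge M\kappa_n$. So Lemma~\ref{lem:comm} applies to $q_n$, with a constant at most $3C_\rho/M\le1/10$. It gives
\[
e_j\le\|u_j\|^2+\tfrac1{10}\bigl(q_n(u_{j-1})+q_n(u_j)+q_n(u_{j+1})\bigr).
\]
Since $q_n(u_i)\le e_i+R_{n_j}\|u_i\|^2$, we conclude that
\begin{equation}\label{eq:cacc}
e_j\le2R_{n_j}\mu_j+\tfrac14(e_{j-1}+e_{j+1}).
\end{equation}

For $J\ge2$ abbreviate $Q=Q_{n_{4J}}$ and $R=R_{n_{4J}}$, and set
\[
m_J=\sum_{j=J}^{4J}\mu_j,\qquad S_k=\sum_{j=2J-k}^{3J+k}e_j\quad(0\le k\le J).
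\]
By \eqref{eq:cacc}, $S_k\le2Rm_J+\frac12S_{k+1}$ for $k<J$. Iterating and using $S_J\le e^{o(J)}$, we find
\begin{equation}\label{eq:energy}
S_0\le4Rm_J+2^{-J}S_J=4Rm_J+o(1)\qquad(J\to\infty).
\end{equation}

\emph{Step 4: the flux.} The deficiency equation gives
\[
\Phi_j:=\sum_{m,n}\bigl(\chi_j(n)-\chi_j(m)\bigr)\ip{\psi_m}{H\psi_n}=(\bar z-z)\ip\psi{\chi_j\psi},
\]
so $|\Phi_j|\to2$. As in Step 3 we may replace $\psi$ by $u_j$ in the sum, so that
\[
\Phi_j=\ip{u_j}{H\chi_ju_j}-\ip{\chi_ju_j}{Hu_j}.
\]
Let $2J\le j\le3J$. Under \ref{R}, Lemma~\ref{lem:comm} gives $|\Phi_j|\le e_j+Q\|u_j\|^2$. Under \ref{Rp},
\[
|\Phi_j|\le2\|u_j\|\|Hu_j\|\le e_j/Q+Q\|u_j\|^2 .
\]
In both cases $|\Phi_j|\le(Q/R)e_j+Q\mu_j$. Summing over $j$ and using \eqref{eq:energy}, we obtain for all large $J$
\[
J\le5\,Q_{n_{4J}}\,m_J .
\]

Take $J=4^k$. Since $\sum_km_{4^k}<\infty$, the series $\sum_k4^k/Q_{n_{4^{k+1}}}$ converges. By monotonicity, so does $\sum_j1/Q_{n_j}$. On the other hand,
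\[
\sum_{n_j\le n<n_{j+1}}\frac1{\kappa_nQ_n}\le\frac{\ell_j}{\kappa_{n_j}Q_{n_j}}\le\frac{M+1}{Q_{n_j}} .
\]
This contradicts \eqref{eq:cond}. Hence both deficiency spaces are trivial.
\end{proof}

We now turn to hypotheses that involve the degree and a lower bound.

\begin{thm}\label{thm:degree}
Assume \ref{A0} and \ref{AI}, with degree $2p$. Then $H$ is essentially self-adjoint on $\DD$ in each of the following cases.
\begin{enumerate}
\item[(i)] $p\le1$.
\item[(ii)] $1<p\le2$ and $H\ge-C(N+1)^{2-p}$.
\item[(iii)] $p>2$, and there are $c>0$ and $\lambda,\alpha,\beta\ge0$ such that $c\ge\alpha(p-2)^2/4$ and
\begin{equation}\label{eq:iii}
H+\lambda\ge c(N+1)^{p-2},\qquad-\tfrac12[N,[N,H]]\le\alpha(N+1)^p+\beta(H+\lambda).
\end{equation}
\end{enumerate}
If $H+\lambda\ge0$, the second inequality in \eqref{eq:iii} always holds for some $\alpha,\beta$. In particular, for $p>2$ it suffices that $H\ge\varepsilon N^\gamma-C$ with $\varepsilon>0$ and $\gamma>p-2$.
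\end{thm}

\begin{proof}
(i) By \eqref{eq:KR}, $(1-\theta)\|H_0\phi\|\le\|H\phi\|+C\|(N+1)\phi\|$. Since $[H,N]=-\sum_kkH^{(k)}$, Assumption~\ref{Rp} holds with constant $\kappa_n$ and $Q_n=n+1$. Theorem~\ref{thm:main} applies.

\smallskip
For the other cases let $G=|H_0|+(N+1)^p$. Using \eqref{eq:T} with $L=1$, we have
\[
\pm H_I\le\theta_1|T|\le\theta_1|H_0|+\mu(N+1)^p .
\]
Polarization then gives
\begin{equation}\label{eq:blocks}
|\ip{\phi_m}{H\phi_n}|\le C\bigl(\ip{\phi_m}{G\phi_m}+\ip{\phi_n}{G\phi_n}\bigr).
\end{equation}
In both remaining cases $H\ge-C(N+1)^p$. On the negative spectral subspace of $H_0$ we have $H\le-(1-\theta_1)|H_0|+\mu(N+1)^p$. So the negative part of $H_0$ is at most $C(N+1)^p$. It follows that $H\ge(1-\theta_1)|H_0|-C(N+1)^p$, that is,
\begin{equation}\label{eq:coerc}
G\le C\bigl(H+C(N+1)^p\bigr).
\end{equation}
By \eqref{eq:blocks}, $\pm[N,[N,H]]\le CG$. Together with \eqref{eq:coerc}, this proves the existence of $\alpha$ and $\beta$. The last sentence of the theorem then follows from (iii), since $c$ can be made arbitrarily large by increasing $\lambda$.

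\smallskip
(ii) Let $\phi\in\DD[n,2n]$ be a unit vector. For a suitable $C_0$, the function
\[
g(t)=\ip{U_t\phi}{(H+C_0n^{2-p})U_t\phi}
\]
is non-negative. By \eqref{eq:blocks} and \eqref{eq:coerc}, $|g''(t)|\le C\ip\phi{G\phi}\le C(g(0)+n^p)$ for all $t$. For $\kappa\ge1$, Taylor's formula and $g(-1/\kappa)\ge0$ give
\[
\ip\phi{i[H,N]\phi}=g'(0)\le C\kappa\bigl(g(0)+n^p\kappa^{-2}\bigr).
\]
Choose $\kappa=n^{p-1}(\log n)^{-1/2}$. Then \ref{R} holds with
\[
\kappa_n=Cn^{p-1}(\log n)^{-1/2},\qquad Q_n=Cn^{2-p}\log n
\]
for large $n$. These sequences satisfy \eqref{eq:cond}.

\smallskip
(iii) Let $(H^*+\lambda)\psi=0$. We must show that $\psi=0$. Put $s=p/2-1$, $d_n=\ip{\psi_n}{G\psi_n}$, and $x_n=(n+L)^{-1}$ with $L>2r$. Lemma~\ref{lem:reg} gives $\sum_n(n+1)^{-p}d_n<\infty$. By \eqref{eq:blocks}, the following sums converge absolutely for $\sigma\ge s+1$:
\begin{gather*}
D(\sigma)=\sum_nx_n^{2\sigma}d_n,\qquad X(\sigma)=\sum_nx_n^{2\sigma}(n+1)^p\|\psi_n\|^2,\\
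E(\sigma)=\sum_{m,n}x_m^\sigma x_n^\sigma\ip{\psi_m}{(H+\lambda)\psi_n}.
\end{gather*}
Below, the constants $C$ do not depend on $L$.

For a real, finitely supported $\chi$, the equation for $\psi$ gives
\begin{equation}\label{eq:IMS}
\ip{\chi(N)\psi}{(H+\lambda)\chi(N)\psi}=-\frac12\sum_{m,n}\bigl(\chi(m)-\chi(n)\bigr)^2\ip{\psi_m}{H\psi_n}.
\end{equation}
Take $\chi(n)=x_n^\sigma\eta(n/\Lambda)$ with $\sigma\ge s$, and let $\Lambda\to\infty$. For $|m-n|\le r$ and $\Lambda\ge L$ we have $(\chi(m)-\chi(n))^2\le Cx_n^{2\sigma+2}$. So dominated convergence applies on the right-hand side.

For $\sigma\in\{s+1,s+\frac32\}$ this yields $E(\sigma)\le CD(\sigma+1)$. By \eqref{eq:coerc},
\[
D(\sigma)\le CE(\sigma)+CX(\sigma)\le CL^{-2}D(\sigma)+CX(\sigma).
\]
Hence, for large $L$,
\begin{equation}\label{eq:DX}
E(s+1)\le CD(s+\tfrac32),\qquad D(s+\tfrac32)\le CX(s+\tfrac32).
\end{equation}

For $\sigma=s$ we use the lower bound in \eqref{eq:iii} and Fatou's lemma on the left of \eqref{eq:IMS}. On the right we use
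\[
(x_m^s-x_n^s)^2=s^2(m-n)^2x_m^{s+1}x_n^{s+1}+O(x_n^{2s+3}),\qquad|m-n|\le r .
\]
The main term is $s^2$ times the expectation of $-\frac12[N,[N,H]]$ in the vector $(x_n^{s+1}\psi_n)_n$. Therefore
\begin{align*}
c\sum_n(n+1)^{2s}x_n^{2s}\|\psi_n\|^2&\le s^2\alpha X(s+1)+s^2\beta E(s+1)+CD(s+\tfrac32)\\
&\le cX(s+1)+CX(s+\tfrac32),
\end{align*}
by \eqref{eq:DX} and $s^2\alpha\le c$. Finally,
\[
(n+1)^{2s}x_n^{2s}-(n+1)^px_n^{2s+2}\ge(L-1)(n+1)^px_n^{2s+3}.
\]
Thus $c(L-1)X(s+\frac32)\le CX(s+\frac32)$. For large $L$ this forces $\psi=0$.
\end{proof}

\section{Applications}\label{sec:app}

We first locate the limits of the two theorems, by means of Jacobi matrices on $\Gamma_s(\mathbb C)=\ell^2(\mathbb N)$.

\begin{proposition}\label{prop:sharp}
In each of the following situations there is an operator on $\Gamma_s(\mathbb C)$ that satisfies \ref{A0} and \ref{AI} and is not essentially self-adjoint.
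\begin{enumerate}
\item[(a)] \ref{R} holds with any prescribed sequences such that $\sum_n(\kappa_nQ_n)^{-1}<\infty$.
\item[(b)] $H\ge0$, and \ref{R} holds with any prescribed sequences such that $\liminf\kappa_n/n>0$.
\item[(c)] The degree is $2p$ with $1<p\le2$, and $H\ge-C(N+1)^\gamma$ for any prescribed $\gamma>2-p$.
\item[(d)] The degree is $2p$ with $p>2$, and \eqref{eq:iii} holds with $\lambda=\beta=0$, $\alpha=1$ and any prescribed $0<c<(p-2)^2/4$.
\end{enumerate}
\end{proposition}

Consequently, whenever $\kappa_n/n$ has a limit in $[0,\infty]$, condition \eqref{eq:cond} is \emph{necessary and sufficient} for all operators satisfying \ref{A0}, \ref{AI} and \ref{R} to be essentially self-adjoint.

\begin{proof}
Take $H_0=0$, and write $\nabla v_m=v_{m+1}-v_m$.

\emph{First family.} Given $k_m\ge1$ and $w_m>0$, define $t_m\in(0,\pi/2]$ by $\sin t_m=1/k_m$. With $v_m=w_m\phi_m$, let
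\[
\ip\phi{H\phi}=\sum_{m\ge0}\Bigl(k_m|\nabla v_m|^2-\tan\tfrac{t_m}2\,\bigl(|v_m|^2+|v_{m+1}|^2\bigr)\Bigr).
\]
Since $\tan\frac{t_m}2=k_m(1-\cos t_m)$, this means that
\[
w_m^{-1}(H\phi)_m=k_m(v_m\cos t_m-v_{m+1})+k_{m-1}(v_m\cos t_{m-1}-v_{m-1}),
\]
the last term being absent for $m=0$. For the sequence $v_m=e^{i(t_0+\dots+t_{m-1})}$, the right-hand side vanishes when $m\ge1$ and equals $-i$ when $m=0$. If $\sum w_m^{-2}<\infty$, then $\psi_m=v_m/w_m$ defines a vector of $D(H^*)$ with $\ip\psi{H^*\psi}=-i$. So $H$ is not essentially self-adjoint. We shall also use $\tan\frac{t_m}2\le1/k_m$.

For (c) we may suppose $\gamma\le p$. Take $k_m=(m+1)^{(p-\gamma)/2}$ and $w_m^2=(m+1)^{(p+\gamma)/2}$. The matrix entries are $O(m^p)$ and $H\ge-C(N+1)^\gamma$. The series $\sum w_m^{-2}$ converges because $p+\gamma>2$.

For (a), replace $\kappa_n$ and $Q_n$ by their minima with $(n+1)^2$. This keeps the series convergent and makes \ref{R} stronger. Take
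\[
k_m=\kappa_{\lfloor m/2\rfloor},\qquad w_m^2=\tfrac13k_{m-1}Q_{\lfloor m/2\rfloor},\qquad k_{-1}:=k_0 .
\]
Then $\sum w_m^{-2}<\infty$, and the entries of $H$ grow polynomially. Let $\phi\in\DD[n,2n]$. Using $k_m\le\kappa_n$ for $m\le2n$, we find
\begin{align*}
\ip\phi{i[H,N]\phi}&=2\sum_mk_m\Im(\bar v_m\nabla v_m)\le\kappa_n\sum_mk_m|\nabla v_m|^2+\sum_m|v_m|^2\\
&\le\kappa_n\Bigl(\ip\phi{H\phi}+\sum_m\frac3{k_{m-1}}|v_m|^2\Bigr)\le\kappa_n\ip\phi{(H+Q_n)\phi}.
\end{align*}

\emph{Second family.} With $v_m=(m+1)^{(p-1)/2}\phi_m$, let
\[
\ip\phi{H\phi}=\sum_{m\ge0}\Bigl((m+1)|\nabla v_m|^2+\frac c{m+1}|v_m|^2\Bigr).
\]
The degree is $2p$, and $H\ge c(N+1)^{p-2}$. Moreover
\[
-\tfrac12\ip\phi{[N,[N,H]]\phi}=\sum_m(m+1)\Re(\bar v_mv_{m+1})\le\ip\phi{(N+1)^p\phi}.
\]
Put $F_m=(m+1)\nabla v_m$ and $F_{-1}=0$. The equation $H\psi=0$ becomes $F_m=F_{m-1}+cv_m/(m+1)$. Its solution with $v_0=1$ is positive and increasing, and $y_m=F_{m-1}+\sqrt c\,v_m$ satisfies
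\[
y_{m+1}\le y_m\Bigl(1+\frac{\sqrt c}{m+1}+\frac c{(m+1)^2}\Bigr).
\]
Hence $v_m=O(m^{\sqrt c})$. If $\sqrt c<(p-2)/2$, the corresponding $\psi$ is square-summable, so $H^*$ is not injective. This proves (d).

For (b), suppose that $\kappa_n\ge\varepsilon n$. Take $\sqrt c=3/\varepsilon$ and $p>2+2\sqrt c$. For $\phi\in\DD[n,2n]$ the relevant indices satisfy $m+1\le\kappa_n\sqrt c$, so
\[
\ip\phi{i[H,N]\phi}\le\sum_m(m+1)\bigl(\kappa_n|\nabla v_m|^2+\kappa_n^{-1}|v_m|^2\bigr)\le\kappa_n\ip\phi{H\phi}.\qedhere
\]
\end{proof}

The models below use one special case of Theorem~\ref{thm:main}. Call a symmetric operator $X$ on $\DD$ \emph{slow} if there is $C$ such that
\[
|\ip\phi{[X,N]\phi}|\le C\sqrt n\,\ip\phi{(X+C\sqrt n)\phi},\qquad n\ge1,\quad\phi\in\DD[0,2n].
\]
A sum of slow operators is slow. A slow $H$ that satisfies \ref{A0} and \ref{AI} is essentially self-adjoint, since $\kappa_n=Q_n=C\sqrt n$ obey \eqref{eq:cond}. So the terms of a Hamiltonian can be checked one at a time.

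Two classes are evidently slow. The first consists of the operators $H_0$ that satisfy \ref{A0} and are bounded below. The second consists of the \emph{linear couplings}, by which we mean symmetric operators of finite width with $\|X\phi\|\le C\|(N+1)^{1/2}\phi\|$.

\subsection{Polynomial self-interactions.}

Let $\varphi(f)=a^*(f)+a(f)$ for $f\in\HH_2$. Let $P$ be a real polynomial of degree $2\nu\ge2$ with positive leading coefficient.

\begin{lemma}\label{lem:poly}
Let $X$ be $P(\varphi(f))$ or its Wick-ordered version, and let $\sigma\ge\max(1,\|f\|)$. With $C$ depending only on $P$,
\[
|\ip\phi{[X,N]\phi}|\le C\sqrt n\,\ip\phi{(X+C\sigma^{2\nu})\phi},\qquad n\ge1,\quad\phi\in\DD[0,2n].
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi(f)$. In both cases $X=\sum_{m\le2\nu}b_m\varphi^m$, where $b_{2\nu}$ is the leading coefficient of $P$ and $|b_m|\le C\sigma^{2\nu-m}$. Put $Y=\varphi^{2\nu}+\sigma^{2\nu}$. By Young's inequality, $Y\le C(X+C\sigma^{2\nu})$ and $\sigma^{2\nu-2j}\varphi^{2j}\le Y$ for $0\le j\le\nu$.

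Let $\pi=i[N,\varphi]=\varphi(if)$, so that $i[N,\varphi^m]=\sum_{j+l=m-1}\varphi^j\pi\varphi^l$. The commutator $[\varphi,\pi]$ is an imaginary scalar. Hence $\Re\ip\phi{\varphi^j\pi\varphi^l\phi}$ depends only on $j+l$. Choosing $j,l\le\nu$ with $j+l=m-1$, we get
\begin{align*}
|\ip\phi{[N,\varphi^m]\phi}|&\le m\|\varphi^j\phi\|\,\|\pi\varphi^l\phi\|\le C\sigma\sqrt n\,\|\varphi^j\phi\|\,\|\varphi^l\phi\|\\
&\le C\sqrt n\,\sigma^{m-2\nu}\ip\phi{Y\phi}.
\end{align*}
Multiply by $|b_m|$ and sum over $m$.
\end{proof}

It follows that
\begin{equation}\label{eq:self}
\int P(\varphi(f_y))\,d\mu(y)
\end{equation}
is slow, with or without Wick ordering, for every finite positive measure $\mu$ and every bounded measurable family $f_y\in\HH_2$. It satisfies \eqref{eq:KR} with $\theta=0$ and $p=\nu$. The fields $\varphi(f_y)$ need not commute with each other.

\subsection{$P(\varphi)_2$ and Nelson-type Hamiltonians.}

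Let $\HH_2=L^2(\mathbb R)$, $\omega(k)=(k^2+m^2)^{1/2}$ with $m>0$, and $0\le g\in L^1\cap L^2$. Define
\[
f_{x,\Lambda}(k)=(4\pi\omega(k))^{-1/2}e^{-ikx}\,1_{|k|\le\Lambda},\qquad V_\Lambda=\int g(x):\!P(\varphi(f_{x,\Lambda}))\!:dx .
\]
The interaction $V=V_\infty$, without ultraviolet cutoff, is a sum of Wick monomials of orders $j\le2\nu$. Their kernels are constant multiples of
\[
w(k_1,\dots,k_j)=\hat g(\pm k_1\pm\dots\pm k_j)\prod_i\omega(k_i)^{-1/2}.
\]
A monomial with kernel $w$ is bounded by $C\|w\|_2(N+1)^{j/2}$, see \cite[Section X.7]{RS}.

We claim that $V$ is slow. Put $\epsilon=1/(4\nu)$. For $j\ge2$, the arithmetic-geometric mean inequality gives
\[
\prod_i\omega(k_i)^{\epsilon-1}\le\sum_i\prod_{l\ne i}\omega(k_l)^{-(1-\epsilon)j/(j-1)},
\]
and $(1-\epsilon)j/(j-1)>1$. Hence $\int|w|^2\prod_i\omega(k_i)^\epsilon\,dk<\infty$; for $j=1$ this is clear. Thus $V$ satisfies \eqref{eq:KR}. On $\DD[0,2n]$, the operator $V-V_\Lambda$ and its commutator with $N$ are bounded by $C\Lambda^{-\epsilon/2}n^\nu$.

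Following the idea of Nelson's stability argument \cite{Nel}, we let the cutoff depend on the scale, and take $\Lambda=(n+1)^{2\nu/\epsilon}$. The two errors are then $O(1)$. Lemma~\ref{lem:poly} applies to $V_\Lambda$ with $\sigma^{2\nu}\le C(1+\log n)^\nu\le C\sqrt n$. This proves the claim, and we obtain the following result.

\begin{proposition}\label{prop:models}
Let $H_0$ satisfy \ref{A0} and be bounded below. Let $H_I$ be a finite sum of linear couplings, of terms \eqref{eq:self} and, if $\HH_2=L^2(\mathbb R)$, of interactions $V$ as above. Then $H_0+H_I$ is essentially self-adjoint on $\DD$.
\end{proposition}

For $H_0=d\Gamma(\omega)$ and $H_I=V$, essential self-adjointness is classical \cite{Ros,SH}. Here $H_0$ need not have a mass gap, be a second quantization, or generate a hypercontractive semigroup. The proposition covers, for example, Nelson and spin-boson Hamiltonians with form factors that are only bounded in $L^2$, perturbed by self-interactions of any even degree.

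\subsection{Pauli--Fierz Hamiltonian.}

Let $\HH=L^2(\mathbb R^3)\otimes\Gamma_s(\mathbb C^2\otimes L^2(\mathbb R^3))$. Let $A(x)$ be the vector potential in the Coulomb gauge. Its components are the fields with test functions $e_\lambda(k)\varrho(k)e^{-ik\cdot x}$, where $\varrho\in L^2$ and $e_1,e_2$ are real polarization vectors. For $0\le\mathcal U\in L^2_{\rm loc}$, put
\[
H_{PF}=(i\nabla+A)^2+\mathcal U+d\Gamma(|k|),\qquad H_0=-\Delta+\mathcal U+d\Gamma(|k|).
\]
Essential self-adjointness of $H_{PF}$ for all couplings is known \cite{Hir,HH,Fal}. Its interaction $2iA\cdot\nabla+A^2$ satisfies \ref{AI} with $p=1$. It is also slow: for $\phi\in\DD[0,2n]$,
\[
|\ip\phi{[H_{PF},N]\phi}|\le2\|(i\nabla+A)\phi\|\,\|[A,N]\phi\|\le C\sqrt n\,\ip\phi{(H_{PF}+1)\phi}.
\]
Hence $H_{PF}$ remains essentially self-adjoint on $\DD$ after adding any linear couplings and any terms \eqref{eq:self}.

For instance, let $|k|\varrho\in L^2$, and let $E$ and $B$ be the corresponding electric and magnetic fields. For $0\le g\in L^1$ and all integers $\nu,\nu'\ge1$, the operator
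\[
H_{PF}+\int g(x)\bigl(|E(x)|^{2\nu}+|B(x)|^{2\nu'}\bigr)dx
\]
is essentially self-adjoint on $\DD$. Indeed, the components of $E(x)$ commute, so $|E(x)|^{2\nu}$ is a positive multiple of $\int_{S^2}(e\cdot E(x))^{2\nu}de$; the same holds for $B$. Since $E$ and $B$ do not commute with each other, the two terms are not multiplication operators in a common Schr\"odinger representation.

\section{Conclusive remarks}\label{sec:concl}

The exponent $p$ in \ref{AI} is arbitrary, but some restriction on growth is needed. Consider the form
\[
\sum_m\bigl(|\nabla v_m|^2+|v_m|^2\bigr),\qquad v_m=4^m\phi_m .
\]
It satisfies \ref{R} with $\kappa_n=Q_n=1$, and it is bounded below by $1$. The solution of $H\psi=0$ with $v_0=1$ has $0<v_m\le3^m$, so it is square-summable. This operator is therefore not essentially self-adjoint.

Optimality in Proposition~\ref{prop:sharp} concerns classes of operators. An individual operator may be essentially self-adjoint without meeting our hypotheses. We have proved the necessity of \eqref{eq:cond} only for Assumption~\ref{R}, and we have not decided the case where the series diverges and $\liminf\kappa_n/n=0<\limsup\kappa_n/n$. Finite width is essential to the interpolation in Lemma~\ref{lem:comm}, so non-polynomial interactions are not covered.

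\end{document}
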